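\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\BCH{\operatorname{BCH}}
\newcommand\FF{\mathbb F}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fz{\mathfrak z}

\begin{document}


\title{Soft projective planes: prime power order, elations and Walker planes}
\author{Claude}
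\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite projective plane is soft, in the sense of Kantor, if it has a collineation group that fixes a flag and is transitive on the flags opposite to it. We prove the prime power conjecture for such planes, so Kantor's group-theoretic construction cannot produce a plane of a new order. We deduce that the group contains a full group of elations for the fixed flag. As an application we classify, by means of the Lazard correspondence, the soft planes whose order is the square of a prime.
\end{abstract}

\maketitle

\section*{Introduction}

Every known finite projective plane has prime power order, and the prime power conjecture asserts that no other orders occur. In this paper we prove the conjecture for a class of planes singled out by Kantor~\cite{Ka2}. Let $\Pi$ be a projective plane of order $n$, and let $(\infty,L)$ be a flag, that is, an incident point-line pair. A flag $(x,X)$ is \emph{opposite} to $(\infty,L)$ if $x\notin L$ and $\infty\notin X$. There are $n^3$ opposite flags. A collineation group $G$ of $\Pi$ is called \emph{soft} if it fixes $(\infty,L)$ and permutes the opposite flags transitively, and a plane is soft if it admits a soft group. The basic example is the group of unitriangular $3\times3$ matrices acting on a Desarguesian plane.

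Kantor gave a construction of projective planes from finite groups satisfying a few simple conditions, and showed that it yields exactly the soft planes. Many known planes arise in this way. His paper leaves open whether the construction can yield a plane whose order is not a prime power and, failing that, a plane which is neither a translation plane nor the dual of one. Our main result answers the first question.

\begin{mainthm}\label{thm:A}
The order of every finite soft projective plane is a prime power.
\end{mainthm}

Nothing is assumed here about the structure of the group, the stabilizer of an opposite flag, or the existence of perspectivities. For comparison, the prime power conjecture is known for planes with an abelian collineation group of order $n^2$, by Blokhuis, Jungnickel and Schmidt~\cite{BJS}, or of order $n(n-1)$, by Jungnickel and de Resmini~\cite{JdR}. For arbitrary groups the closest classical result is the theorem of Wagner~\cite{Wag}, building on~\cite{OW}, that a finite line-transitive affine plane is a translation plane. It does not apply to a soft group, which preserves one parallel class of the affine plane $\Pi\setminus L$.

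Once the order is known, one can show that a soft group contains many elations.

\begin{mainthm}\label{thm:B}
Let $G$ be a soft group of a plane of order $n$. Then $G$ contains $n$ elations with center $\infty$ and axis $L$. In particular, every finite soft plane is $(\infty,L)$-transitive.
\end{mainthm}

We do not settle the second question in general. Theorem~\ref{thm:B} does, however, give a negative answer for planes of order $p^2$, and even a complete list of the soft planes of this order.

\begin{mainthm}\label{thm:C}
Let $p\ge5$ be a prime. A projective plane of order $p^2$ is soft if and only if it is Desarguesian, or $p\equiv2\pmod3$ and it is the Walker plane of order $p^2$ or its dual.
\end{mainthm}

The Walker planes~\cite{Wal} are translation planes. We recall their definition in Example~\ref{ex:Walker}, and we discuss the primes $2$ and $3$ in Remark~\ref{rem:small}.

The proof of Theorem~\ref{thm:A} rests on a comparison of the orbits of a normal subgroup on points with its orbits on lines. If $n$ is not a prime power, this comparison shows that a normal $p$-subgroup either consists of elations or has orbits with very special parameters. For a soft group of odd order, both possibilities make the Fitting subgroup too small. The general case is then handled by passing to the fixed subplane of a $2$-group, a method due to Ostrom and Wagner~\cite{OW,Wag}. We use the Feit--Thompson theorem, but not the classification of finite simple groups. Elementary properties of soft groups are also studied in~\cite{Ka2}, and we make no claim of novelty for preliminary observations that overlap with those there.

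For Theorem~\ref{thm:C} we pass to a six-dimensional nilpotent Lie algebra and compute, by the Baker--Campbell--Hausdorff formula, the exchange relation between the stabilizers of a point and of a line. A computation of the same kind, for two complementary subgroups of a finite nilpotent group, is used by Bieliavsky, Gayral, Neshveyev and Tuset~\cite[Section~3]{BGNT} to construct Hadamard matrices.

\medskip

\paragraph{\bf Use of AI tools.}
This paper, including its proofs, was written by an AI system.

\bigskip

\section{Soft groups and their normal subgroups}\label{sec:normal}

All planes and groups in this paper are finite, and groups act on the right. We write $n_p$ for the largest power of a prime $p$ dividing $n$. A collineation group $R$ is called \emph{planar} if its fixed points and lines form a subplane, denoted by $\Fix(R)$. This happens exactly when $R$ fixes four points of which no three are collinear. We will use the following classical facts about a plane of order $n$, for which we refer to~\cite{Dem,HP}.

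\begin{enumerate}
\item[(P1)] A collineation fixes equally many points and lines.
\item[(P2)] A proper subplane has order at most $\sqrt n$.
\item[(P3)] An involution is either planar, with fixed subplane of order $\sqrt n$, or a perspectivity. In the second case it is an elation if $n$ is even and a homology if $n$ is odd.
\item[(P4)] The elations with a given axis form a group, which acts freely on the points off the axis. A subgroup containing nontrivial elations with two different centers is elementary abelian. The dual statements hold as well.
\end{enumerate}

Recall also that the only points fixed by a nontrivial perspectivity are its center and the points of its axis.

From now on $G$ is a soft group of a plane $\Pi$ of order $n$, with fixed flag $(\infty,L)$. The $n^2$ points off $L$ are called \emph{affine}, and the $n$ points of $L\setminus\{\infty\}$ are called \emph{slopes}. Dually, the $n^2$ lines not containing $\infty$ are called \emph{oblique}, and the $n$ lines through $\infty$ other than $L$ are called \emph{vertical}. The group $G$ is transitive on each of these four sets. The stabilizer $G_x$ of an affine point is transitive on the slopes, and the stabilizer of an oblique line is transitive on the vertical lines. The definition of a soft group is self-dual.

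We denote by $Z$ the normal subgroup of $G$ consisting of the elements that fix every slope and every vertical line. These are the elations in $G$ with center $\infty$ and axis $L$. The group $Z$ acts freely on the affine points and on the oblique lines, and $|Z|$ divides $n$.

An opposite flag $(x,X)$ determines a triangle with vertices $\infty$, $x$ and $X\cap L$. An element of~$G$ fixes the flag if and only if it fixes these vertices.

\begin{lemma}\label{lem:planar}
Let $p$ be a prime dividing $n$. Then every $p$-subgroup of $G$ fixing an affine point and a slope is planar.
\end{lemma}

\begin{proof}
Suppose the subgroup fixes the affine point $x$ and the slope $u$. Since $p\nmid n-1$, it fixes a point $y\ne x,\infty$ of the line $x\infty$ and a point $u'\ne u,\infty$ of $L$. No three of the points $x,y,u,u'$ are collinear.
\end{proof}

The next lemma restricts the subgroups of $G_x$ that can centralize an element of $Z$.

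\begin{lemma}\label{lem:centralizer}
Let $p$ be a prime dividing $n$, let $x$ be an affine point, and let $z\in Z$ be a nontrivial element of order prime to $p$. Then every $p$-subgroup $R\subset G_x$ centralizing $z$ fixes a slope.
\end{lemma}

\begin{proof}
We use induction on $|R|$, the case $R=1$ being clear. Choose a normal subgroup $R_1\subset R$ of index $p$ and an element $g\in R\setminus R_1$. By induction and Lemma~\ref{lem:planar}, the group $R_1$ is planar. The subplane $\Pi_1:=\Fix(R_1)$ contains $\infty$, $L$ and $x$, and it is invariant under $g$ and $z$.

The element $(gz)^{|R|}=z^{|R|}$ of $Z$ is nontrivial, so $gz$ fixes no affine point. On the other hand, $gz$ fixes the two lines $L$ and $x\infty$ of $\Pi_1$. By (P1), applied in $\Pi_1$, it fixes a point $u\ne\infty$ of~$\Pi_1$, which must be a slope. As $z$ fixes $u$, so does $g$, and hence so does $R$.
\end{proof}

We now turn to the orbits of a normal subgroup $N\subset G$. Take an opposite flag $(x,X)$ and put $\ell:=x\infty$. Viewing lines as sets of points, define
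\begin{equation}\label{eq:parameters}
v:=|\ell^N|,\qquad a:=|x^N\cap\ell|,\qquad t:=|x^N\cap X|,\qquad e:=n/a.
\end{equation}
By normality of $N$ and softness of $G$, these numbers do not depend on the flag. We call them the \emph{parameters} of $N$. The $N$-orbits partition the vertical lines into sets of size $v$, and the affine points of $\ell$ into sets of size $a$. Thus $v$ divides $n$ and $e$ is an integer. Note also that $|x^N|=av$.

The parameters of $N$ in the dual plane are denoted by $v^*,a^*,t^*,e^*$. So $v^*$ is the length of the $N$-orbit of the slope $u:=X\cap L$, while $a^*$ and $t^*$ are the numbers of lines in $X^N$ through $u$ and through $x$, respectively.

\begin{proposition}\label{prop:parameters}
The parameters of a normal subgroup of a soft group satisfy
\begin{equation}\label{eq:relations}
v-1=e(t-1),\qquad t\mid v,\qquad e=e^*.
\end{equation}
Moreover, if $e>1$, then $t=t^*$ and $v=v^*$.
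\end{proposition}

\begin{proof}
The orbit $x^N$ has $a(v-1)$ points off $\ell$. Each of them lies on exactly one of the $n$ oblique lines through $x$, and each of these lines contains $t-1$ of them. Hence $a(v-1)=n(t-1)$, which is the first relation.

The affine points on the lines of $\ell^N$ form an $N$-invariant set which meets $X$ in $v$ points. Every $N$-orbit in this set meets $X$ in $0$ or $t$ points, so $t\mid v$. Since $v=et-(e-1)$, it follows that $s:=(e-1)/t$ is an integer. As $e=st+1$, it is coprime to $e$, and we have
$$
\frac{v}{et}=1-\frac{s}{e}.
$$
The same holds for the dual parameters and $s^*:=(e^*-1)/t^*$.

Now count the flags consisting of a point of $x^N$ and a line of $X^N$. Each such point is on $t^*$ such lines, and each such line contains $t$ such points. Therefore $avt^*=a^*v^*t$, that is,
$$
\frac{v}{et}=\frac{v^*}{e^*t^*}.
$$
It follows that $s/e=s^*/e^*$. Both fractions are in lowest terms, so $e=e^*$ and $s=s^*$. If $e>1$, this gives $t=t^*$, and then $v=v^*$.
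\end{proof}

For $p$-groups these relations leave very little freedom.

\begin{corollary}\label{cor:p-subgroup}
Let $P$ be a normal $p$-subgroup of $G$ which is not contained in $Z$, and let $v,a,t,e$ be its parameters. Then exactly one of the following holds:
\begin{enumerate}
\item $e=e^*=1$ and $n$ is a power of $p$;
\item $t=t^*>1$ is a power of $p$ and, for some $j\ge2$,
\begin{equation}\label{eq:exceptional}
v=t^j,\qquad e=1+t+\dots+t^{j-1},\qquad a=n_p\ge v>e.
\end{equation}
\end{enumerate}
In the second case $n$ is not a prime power.
\end{corollary}

\begin{proof}
Since $av=|x^P|$ and $t\mid v$, the numbers $a$, $v$ and $t$ are powers of $p$. If $e=1$, then $n=a$ and we are in the first case.

Assume $e>1$. Then $t=t^*$ and $v=v^*$. We cannot have $v=v^*=1$, since $P\not\subset Z$. Hence $v>1$, and $t>1$ by~\eqref{eq:relations}. As $t$ and $v$ are powers of $p$ and $t-1$ divides $v-1$, we get $v=t^j$ for some $j$. Then $e=(t^j-1)/(t-1)$, and so $j\ge2$. In particular, $e$ is prime to $p$, whence $a=n_p$. Finally, $v\le a$ because $v$ divides $n$.
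\end{proof}

\begin{remark}
The second case cannot be excluded by the relations~\eqref{eq:relations} alone. For example, they hold for $n=12$ with $a=v=4$, $t=2$ and $e=3$. \ee
\end{remark}

\bigskip

\section{The order of a soft plane}\label{sec:order}

We begin with soft groups of odd order. For a group $H$, write $F(H)$ for its Fitting subgroup, $\Phi(H)$ for its Frattini subgroup and $O_p(H)$ for its largest normal $p$-subgroup. We will need the following bound from \cite[Theorem~3.5]{MW}: if a solvable group $H$ of odd order acts faithfully and completely reducibly on a nonzero finite vector space $V$ of odd characteristic, then
\begin{equation}\label{eq:linear-bound}
|H|\le24^{-1/3}\,|V|^{3/2}.
\end{equation}
It has the following standard consequence.

\begin{lemma}\label{lem:Fitting}
If $H$ is a group of odd order and $F:=F(H)$, then $|H|\le|F|\,|F:\Phi(F)|^{3/2}$.
\end{lemma}

\begin{proof}
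The group $H$ is solvable by the Feit--Thompson theorem~\cite{FT}. By a theorem of Gasch\"utz \cite[Theorem~1.12]{MW}, $F/\Phi(H)$ is a direct sum of irreducible $H$-modules $V_i$, and $H/F$ acts faithfully on this sum. Applying~\eqref{eq:linear-bound} to the groups $H/C_H(V_i)$, we get
$$
|H:F|\le\prod_i|V_i|^{3/2}=|F:\Phi(H)|^{3/2}.
$$
It remains to recall that $\Phi(F)\subset\Phi(H)$, since $F$ is normal in $H$.
\end{proof}

In order to apply the lemma we need to control the size of a normal $p$-subgroup of the second type in Corollary~\ref{cor:p-subgroup}.

\begin{lemma}\label{lem:size}
Assume $n$ is odd and $P$ is a normal $p$-subgroup of $G$ as in Corollary~\ref{cor:p-subgroup}(2). Then $j\ge3$ and
\begin{equation}\label{eq:size}
|P|\,|P:\Phi(P)|^{3/2}\le(av)^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
Both $t$ and $e$ divide $n$, so they are odd. By~\eqref{eq:exceptional} it follows that $j$ is odd, and hence $j\ge3$. In particular, $n>v\ge t^3\ge3t^2$.

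Fix an opposite flag $(x,X)$. We claim that $P_x$ acts freely on the slopes. Since $P_x$ is normal in $G_x$, all its orbits on the slopes have the same length $d$. The lines of $X^{P_x}$ belong to $X^P$ and pass through $x$, so $d\le t^*=t$. Write $|P_x|=cd$. By Lemma~\ref{lem:planar}, a nontrivial element of $P_x$ that fixes a slope is planar, so by (P2) it fixes at most $\sqrt n$ slopes. The number $n/d$ of orbits of $P_x$ on the slopes is the average number of slopes fixed by its elements. Therefore
$$
\frac nd\le\frac n{cd}+\sqrt n,\qquad\text{and hence}\qquad\Big(1-\frac1c\Big)\sqrt n\le d\le t.
$$
If $c>1$, then $c\ge p\ge3$ and we get $n\le\frac94t^2$, which is impossible. This proves the claim, and shows that $|P|=avd$.

If $d=1$, then~\eqref{eq:size} is immediate. Assume $d>1$ and take a nontrivial element $g\in P_x$. It fixes no slope, hence no oblique line, so all its affine fixed points lie on $\ell:=x\infty$. The centralizer $C_P(g)$ permutes these points, so it fixes $\ell$. It follows that $g$ has at least $|\ell^P|=v$ conjugates in~$P$. They all lie in $g\Phi(P)$, so $|\Phi(P)|\ge v$. Using $d\le t$ and $t^3\le v$, we conclude that
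\[
|P|\,|P:\Phi(P)|^{3/2}\le avt\,(at)^{3/2}=a^{5/2}\,v\,t^{5/2}\le(av)^{5/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:odd}
If a plane of order $n$ has a soft group $G$ of odd order, then $n$ is a prime power.
\end{proposition}

\begin{proof}
Since $n^3$ divides $|G|$, the order $n$ is odd. Assume it is not a prime power, and put $F:=F(G)$. By Lemma~\ref{lem:Fitting},
\begin{equation}\label{eq:main-inequality}
n^3\le|F|\,|F:\Phi(F)|^{3/2}.
\end{equation}
As $|Z|\le n$, this shows that $F\not\subset Z$. Hence $P:=O_p(G)\not\subset Z$ for some prime $p$. Let $v,a,t,e$ be the parameters of $P$. By Corollary~\ref{cor:p-subgroup} they satisfy~\eqref{eq:exceptional}. In particular, $n_p>\sqrt n$. This inequality can hold for only one prime, so $O_q(G)\subset Z$ for all $q\ne p$.

Let us show that in fact $O_q(G)=1$ for $q\ne p$. Suppose $z\in O_q(G)$ is nontrivial, and let $R$ be a Sylow $p$-subgroup of the stabilizer $G_x$ of an affine point. Since $G_x$ is transitive on the $n$ slopes, every orbit of $R$ on the slopes has length divisible by $n_p=a$. By Lemma~\ref{lem:centralizer} the group $C_R(z)$ fixes a slope, so $|R:C_R(z)|\ge a$. Thus $z$ has at least $a$ conjugates. But $|O_q(G)|$ divides~$n$ and is prime to $p$, so $|O_q(G)|\le e<a$, a contradiction.

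We have proved that $F=P$. Now~\eqref{eq:main-inequality} and Lemma~\ref{lem:size} give $a^3e^3\le(av)^{5/2}$, and since $a\ge v$, we get $e^3\le v^2$. On the other hand, $j\ge3$ implies that
$$
e^3>t^{3(j-1)}\ge t^{2j}=v^2.
$$
This contradiction completes the proof.
\end{proof}

When the group has even order, we can make use of involutions. We consider first the case where they are elations.

\begin{proposition}\label{prop:odd-stabilizer}
If the stabilizer in $G$ of an opposite flag has odd order, then $n$ is a prime power.
\end{proposition}

\begin{proof}
If $n$ is odd, then so is $|G|$, and Proposition~\ref{prop:odd} applies. Assume $n$ is even. Then the stabilizer of an affine point $x$ has even order, so it contains an involution $\sigma$. By assumption $\sigma$ fixes no opposite flag, so it is not planar, and by (P3) it is an elation. Its axis contains the fixed points $x$ and $\infty$, and its center lies on the fixed line $L$. Thus the axis is $x\infty$ and the center is~$\infty$.

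The elations in $G$ with center $\infty$ form a normal subgroup $E$. It contains conjugates of $\sigma$ with different axes, so by (P4) it is a $2$-group. It is not contained in $Z$, and it fixes all vertical lines, so its parameter $v$ equals $1$. By Corollary~\ref{cor:p-subgroup}, $n$ is a power of $2$.
\end{proof}

The case of homologies is covered by the next lemma, in which no transitivity is assumed. It relies on the familiar way of producing elations from homologies, cf.~\cite{And,OW}.

\begin{lemma}\label{lem:homologies}
Let $H$ be a collineation group of a plane of odd order $m$ fixing a flag $(\infty,L)$. Assume every opposite flag is fixed by an involutory homology in $H$. Then $m$ is a prime power.
\end{lemma}

\begin{proof}
Observe first that if $\sigma$ and $\tau$ are involutory homologies with the same axis and different centers, then $\sigma\tau$ is a nontrivial elation with that axis. Indeed, otherwise it is a nontrivial homology. Since $\sigma$ and $\tau$ invert it, they fix its center, which must then be the center of both $\sigma$ and $\tau$.

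Assume $m$ is not a prime power, so that $m\ge15$. If a nontrivial homology fixes the vertices of a triangle, then its center is a vertex and its axis is the opposite side. So for an involutory homology in $H$ fixing the opposite flag $(x,X)$, the pair formed by its center and axis is one of
$$
(x,L),\qquad(\infty,X),\qquad(X\cap L,\,x\infty).
$$
A given pair can arise in this way from at most $m$ of the $m^3$ opposite flags. Hence at least $m^2/3$ different pairs of one of the three types occur. By duality we may assume that this is the first or the third type. Choose one involution for each of these pairs, and let $T$ be the group of elations in $H$ with axis $L$. We claim that
\begin{equation}\label{eq:many}
|T|>\frac{m^2}3-m.
\end{equation}

For the first type this follows by multiplying all the chosen involutions by one of them. For the third type, let $r_u$ be the number of chosen involutions with center a given slope $u$. By the dual of the observation above, $H$ contains at least $r_u-1$ nontrivial elations with center $u$. They fix $\infty$, so their axis is $L$. Hence $|T|\ge1+\sum_u(r_u-1)$, which proves~\eqref{eq:many}.

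Since $m\ge15$, we get $|T|>m^2/5>m$. The elations in $T$ therefore cannot all have the same center, and by (P4) $T$ is a $p$-group whose order divides $m^2$. The quotient $m^2/|T|$ is odd and less than $5$, so $m^2=|T|$ or $m^2=3|T|$. In the second case $3$ divides $m$, hence also $|T|$, and so $p=3$. In both cases $m$ is a power of $p$, contrary to our assumption.
\end{proof}

We can now put these results together.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be a soft group of a plane of order $n$, and let $k$ be the order of the stabilizer of an opposite flag. Choose a maximal planar $2$-subgroup $S\subset G$, possibly trivial. The subplane $\Pi_0:=\Fix(S)$ contains $\infty$ and $L$, and so it contains opposite flags. In particular, $|S|$ divides $k$. Let $m$ be the order of $\Pi_0$, and let $H$ be the group induced on $\Pi_0$ by $N_G(S)$.

Take a chain of subgroups from $1$ to $S$, each of index $2$ in the next. Every member of the chain acts on the fixed subplane of its predecessor either trivially or through a planar involution. By (P3) we get $n=m^{2^i}$ for some $i\ge0$. It is therefore enough to show that $m$ is a prime power.

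\smallskip

Assume first that $|S|=k_2$. Let $\varphi$ and $\psi$ be opposite flags in $\Pi_0$, and choose $g\in G$ with $\varphi^g=\psi$. Then $S$ and $S^g$ are Sylow $2$-subgroups of $G_\psi$, so $S^{gh}=S$ for some $h\in G_\psi$. The element $gh\in N_G(S)$ maps $\varphi$ to $\psi$. Thus $H$ is a soft group of $\Pi_0$. The stabilizer $H_\varphi$ is a quotient of $(N_G(S)\cap G_\varphi)/S$, so it has odd order. By Proposition~\ref{prop:odd-stabilizer}, $m$ is a prime power.

\smallskip

Assume now that $|S|<k_2$. Then for every opposite flag $\varphi$ in $\Pi_0$ there is a subgroup $S_\varphi\subset G_\varphi$ containing $S$ with index $2$. By maximality of $S$, this group is not planar. Lemma~\ref{lem:planar} shows that $n$ is odd, and hence so is $m$. The group $S_\varphi$ induces on $\Pi_0$ a nonplanar involution, which by (P3) is a homology. It belongs to $H$ and fixes $\varphi$. By Lemma~\ref{lem:homologies}, $m$ is a prime power.
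\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, $n$ is a power of a prime $p$. A Sylow $p$-subgroup $U$ of $G$ is then transitive on the $n^3$ opposite flags, so it is soft. It contains the normal $p$-subgroup $Z$, and $U\ne Z$. Choose a normal subgroup $P$ of $U$ containing $Z$ with index $p$.

Applying Corollary~\ref{cor:p-subgroup} to $U$ and $P$, we get $e=e^*=1$. Hence the orbits of $P$ on the affine points have length $nv$, and those on the oblique lines have length $nv^*$. Since $P\not\subset Z$, one of the numbers $v$ and $v^*$ is at least $p$. Therefore $p|Z|=|P|\ge pn$, and so $|Z|=n$.
\end{proof}

Let us record what this means for a soft group that is \emph{regular}, that is, acts freely on the opposite flags.

\begin{corollary}\label{cor:regular}
Assume $G$ is a regular soft group. Fix an opposite flag $(x,X)$ and put $A:=G_x$ and $B:=G_X$. Then $G$ is a $p$-group, and:
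\begin{enumerate}
\item the stabilizers of $x\infty$ and $X\cap L$ are $AZ$ and $BZ$, and we have $AZ\cap BZ=Z$ and $G=AZB$;
\item $ab\notin BA$ for all nontrivial $a\in A$ and $b\in B$;
\item the elements of $C_A(Z)$ are elations with center $\infty$, and the elements of $C_B(Z)$ are elations with axis $L$.
\end{enumerate}
Moreover, the plane is determined up to isomorphism by $(G,A,B,Z)$.
\end{corollary}

\begin{proof}
We have $|G|=n^3$ and $|A|=|B|=|Z|=n$, and $n$ is a prime power.

(1) The groups $AZ$ and $BZ$ have order $n^2$ and are contained in the two stabilizers, which have the same order. Since $B$ acts regularly on the vertical lines, $AZ\cap B=1$ and $G=AZB$.

(2) Suppose $ab=b'a'$ with $a'\in A$ and $b'\in B$. The point $x^{ab}=x^b$ is different from $x$ and lies on $X$. Being equal to $x^{b'a'}$, it also lies on $X^{a'}$. Both lines contain $x$, so they coincide and $a'=1$. But then $a\in A\cap B=1$.

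(3) An element of $C_A(Z)$ fixes every point of $x^Z$, that is, every affine point of $x\infty$. So it is a perspectivity with axis $x\infty$. The order of a homology divides $n-1$, so this element is an elation, and its center is $\infty$ because it fixes $L$. The second statement is dual.

Finally, the affine points, oblique lines, vertical lines and slopes can be identified with the right cosets of $A$, $B$, $AZ$ and $BZ$. An affine point lies on an oblique or vertical line, and a slope lies on an oblique line, exactly when the corresponding cosets intersect.
\end{proof}

\bigskip

\section{Soft planes of order \texorpdfstring{$p^2$}{p squared} and the Lazard correspondence}\label{sec:square}

Throughout this section $p\ge5$ is a prime. We first recall the planes of Walker~\cite{Wal}, in coordinates in which their known transitivity properties, cf.~\cite{Ka1}, are easy to check.

\begin{example}\label{ex:Walker}
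Assume $p\equiv2\pmod3$, or equivalently, $-3$ is not a square in $\FF_p$. For $r,s\in\FF_p$, let $W(r,s)\subset\FF_p^4$ be the subspace given by the equations
$$
y_3=-sy_1+ry_2,\qquad y_4=\frac{r^3}3y_1+(s-r^2)y_2,
$$
and let $W_\infty$ be the subspace $y_1=y_2=0$. For $\xi,\eta\in\FF_p$, the linear map $g_{\xi,\eta}$ sending $(y_1,y_2,y_3,y_4)$ to
$$
\Big(y_1,\ \ y_2+\xi y_1,\ \ y_3+\xi y_2+(\xi^2-\eta)y_1,\ \ y_4-\xi y_3+(\eta-\xi^2)y_2+\Big(\xi\eta-\frac{2\xi^3}3\Big)y_1\Big)
$$
preserves $W_\infty$ and maps $W(r,s)$ onto $W(r+\xi,s+\eta+\xi r)$. Since $s^2-sr^2+r^4/3$ vanishes only for $r=s=0$, the space $W(0,0)$ has zero intersection with every other $W(r,s)$. By transitivity, any two of our $p^2+1$ subspaces are complementary. Their cosets are the affine lines of a translation plane, the \emph{Walker plane} of order $p^2$.

Let $L$ be the line at infinity and $\infty$ the direction of $W_\infty$. The translations and the maps $g_{\xi,\eta}$ generate a soft $p$-group. Its subgroup $Z$ consists of the translations by vectors of $W_\infty$, and it is not centralized by $g_{1,0}$. In the Desarguesian plane of order $p^2$, on the other hand, every $p$-group of collineations fixing a flag is unitriangular, so it centralizes the elations for that flag. Hence the Walker plane is not Desarguesian. \ee
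\end{example}

To show that there are no further examples, we start with a reduction to regular groups.

\begin{lemma}\label{lem:regular}
Every soft plane of order $p^2$ has a regular soft group. If the subgroup $Z$ is central in such a group, then the plane is Desarguesian.
\end{lemma}

\begin{proof}
Let $U$ be a Sylow $p$-subgroup of a soft group. It is soft, and $|Z|=p^2$ by Theorem~\ref{thm:B}. Assume the stabilizer $K\subset U$ of an opposite flag is nontrivial. It is planar by Lemma~\ref{lem:planar}. The order of $\Fix(K)$ is the number of slopes fixed by $K$, so it is divisible by $p$, and by (P2) it equals~$p$. By (P2) again, all nontrivial elements of $K$ have the same fixed subplane. Hence $K$ acts freely on the remaining $p^2-p$ slopes, and so $|K|=p$.

The group $K$ does not centralize $Z$, since otherwise it would fix all points of a vertical line. As $|\Aut(Z)|_p=p$, it follows that $C_U(Z)$ has index $p$ in $U$ and $U=K\,C_U(Z)$. Thus $C_U(Z)$ is a soft group of order $p^6$, so it is regular.

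Assume now that $Z$ is central in a regular soft group. By Corollary~\ref{cor:regular}(3), the plane has $p^4$ elations with axis $L$ and $p^4$ elations with center $\infty$, so it is coordinatized by a semifield~\cite{HP}. A semifield of order $p^2$ is spanned over $\FF_p$ by $1$ and one more element, so it is a field.
\end{proof}

Recall that the Lazard correspondence associates with a $p$-group $G$ of nilpotency class less than $p$ a Lie ring $\g$ of the same class, together with a bijection $\exp\colon\g\to G$ such that $\exp(a)\exp(b)=\exp(\BCH(a,b))$, see~\cite[Chapter~10]{Khu}. Subgroups correspond to subrings and normal subgroups to ideals, and $\exp(a)$ commutes with $\exp(b)$ if and only if $[a,b]=0$. If the class is at most $4$, the Baker--Campbell--Hausdorff formula reads
\begin{equation}\label{eq:BCH}
\BCH(a,b)=a+b+\frac12[a,b]+\frac1{12}\big([a,[a,b]]+[b,[b,a]]\big)-\frac1{24}[b,[a,[a,b]]].
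\end{equation}

\begin{lemma}\label{lem:Lie}
Let $G$ be a regular soft group of a plane of order $p^2$, with subgroups $A$ and $B$ as in Corollary~\ref{cor:regular}, and assume $Z$ is not central. Then $G$ has class at most $4$. Its Lie ring is an $\FF_p$-algebra $\g=\fa\oplus\fb\oplus\fz$, where $\fa$, $\fb$ and $\fz$ correspond to $A$, $B$ and $Z$. These subalgebras have bases $\{a_1,a_2\}$, $\{b_1,b_2\}$ and $\{z_3,z_4\}$ such that
\begin{equation}\label{eq:brackets}
\begin{gathered}
{[a_1,b_1]}=\alpha a_2+\beta b_2+\delta z_4,\qquad[a_1,b_2]=[b_1,a_2]=z_3,\\
[a_2,b_2]=z_4,\qquad[a_1,z_3]=-\beta z_4,\qquad[b_1,z_3]=-\alpha z_4
\end{gathered}
\end{equation}
for some $\alpha,\beta,\delta\in\FF_p$ with $(\alpha,\beta)\ne(0,0)$, and all other pairs of basis vectors commute.
\end{lemma}

\begin{proof}
Let $E$ and $T$ be the normal subgroups of $G$ formed by the elations with center $\infty$ and by the elations with axis $L$. Since $|\Aut(Z)|_p=p$, the groups $C_A(Z)$ and $C_B(Z)$ are nontrivial. By Corollary~\ref{cor:regular}(3) and (P4), the groups $E$ and $T$ are elementary abelian and properly contain~$Z$. Choose normal subgroups $E_1\subset E$ and $T_1\subset T$ of $G$ that contain $Z$ with index $p$. They are central modulo $Z$, and $E_1T_1$ has index $p^2$ in $G$. As $Z$ is not central, $C_Z(G)$ has order $p$. Therefore
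$$
1\subset C_Z(G)\subset Z\subset E_1T_1\subset G
$$
is a central series, and the Lazard correspondence applies. The subrings $\fa$, $\fb$ and $\fz$ have order~$p^2$, so they are abelian. We have $p\fz=0$, and $\g=\fa\oplus\fb\oplus\fz$ by Corollary~\ref{cor:regular}(1).

Since $E_1\subset AZ$ and $T_1\subset BZ$, we can choose nonzero $a_2\in\fa$ and $b_2\in\fb$ with $\exp(a_2)\in E_1$ and $\exp(b_2)\in T_1$. These elements commute with $\fz$ and are central modulo $\fz$. By Corollary~\ref{cor:regular}(2), no nonzero element of $\fa$ commutes with a nonzero element of $\fb$. Hence the maps
$$
\fa\to\fz,\quad a\mapsto[a,b_2],\qquad\text{and}\qquad\fb\to\fz,\quad b\mapsto[b,a_2],
$$
are additive isomorphisms. In particular, $p\g=0$.

The element $z_4:=[a_2,b_2]$ is nonzero, and it is central by the Jacobi identity. So it corresponds to a generator of $C_Z(G)$. Take $a_1\in\fa\setminus\FF_pa_2$, put $z_3:=[a_1,b_2]$, and define $b_1\in\fb$ by $[b_1,a_2]=z_3$. We obtain bases of $\fa$, $\fb$ and $\fz$. Since $G/E_1T_1$ is abelian, we can write
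$$
[a_1,b_1]=\alpha a_2+\beta b_2+\gamma z_3+\delta z_4.
$$
Replacing $a_1$, $b_1$ and $z_3$ by $a_1+\frac\gamma2a_2$, $b_1-\frac\gamma2b_2$ and $z_3+\frac\gamma2z_4$ preserves the relations $[a_1,b_2]=[b_1,a_2]=z_3$ and makes the coefficient of $z_3$ vanish. The Jacobi identity now gives
$$
[a_1,z_3]=[[a_1,b_1],a_2]=-\beta z_4,\qquad[b_1,z_3]=[[b_1,a_1],b_2]=-\alpha z_4.
$$
Finally, $(\alpha,\beta)\ne(0,0)$ because $\fz$ is not central.
\end{proof}

So far we have only used Corollary~\ref{cor:regular}(2) to see that certain elements do not commute. Its full strength determines the remaining constants.

\begin{proposition}\label{prop:constants}
In the setting of Lemma~\ref{lem:Lie}, assume $\beta\ne0$. Then $\alpha=\delta=0$ and $p\equiv2\pmod3$.
\end{proposition}

\begin{proof}
For $a=\lambda a_1+\sigma a_2$ and $b=\mu b_1+\tau b_2$, and with $\kappa:=\lambda\mu$, the relations~\eqref{eq:brackets} give
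\begin{align*}
[a,b]&=\kappa(\alpha a_2+\beta b_2)+(\lambda\tau-\mu\sigma)z_3+(\delta\kappa+\sigma\tau)z_4,\\
[a,[a,b]]&=\beta\lambda\kappa\,z_3+\beta(2\kappa\sigma-\lambda^2\tau)z_4,\\
[b,[b,a]]&=-\alpha\mu\kappa\,z_3+\alpha(2\kappa\tau-\mu^2\sigma)z_4,\\
[a,[b,[b,a]]]&=-[b,[a,[a,b]]]=\alpha\beta\kappa^2z_4.
\end{align*}
Take $\lambda,\mu\in\FF_p^\times$ and $\rho\in\FF_p$, and consider the nonzero elements
$$
a_\pm:=\lambda a_1+\Big(\rho\lambda\pm\frac{\alpha\kappa}2\Big)a_2,\qquad b_\pm:=\mu b_1+\Big(\rho\mu\pm\frac{\beta\kappa}2\Big)b_2.
$$
We compute $\BCH(a_-,b_-)-\BCH(b_+,a_+)$ from~\eqref{eq:BCH}. The components along $a_1,a_2,b_1,b_2$ and~$z_3$ cancel. The terms of degree $2$, $3$ and $4$ contribute to the coefficient of $z_4$ the quantities
$$
\kappa(\rho^2+\delta)+\frac{\alpha\beta\kappa^2}4,\qquad\frac{\kappa(\beta^2\lambda^2+\alpha^2\mu^2)}{12}-\frac{\alpha\beta\kappa^2}3,\qquad\frac{\alpha\beta\kappa^2}{12},
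$$
respectively. Hence
$$
\BCH(a_-,b_-)-\BCH(b_+,a_+)=\kappa\Big(\rho^2+\frac{\beta^2\lambda^2+\alpha^2\mu^2}{12}+\delta\Big)z_4.
$$
By Corollary~\ref{cor:regular}(2) the left hand side is nonzero. Therefore
\begin{equation}\label{eq:conic}
\rho^2+\frac{\beta^2}{12}\lambda^2\ne-\delta-\frac{\alpha^2}{12}\mu^2\qquad\text{for all}\quad\rho\in\FF_p,\ \ \lambda,\mu\in\FF_p^\times.
\end{equation}

A nondegenerate binary quadratic form over $\FF_p$ takes every nonzero value at least $p-1\ge4$ times. For the form on the left of~\eqref{eq:conic}, at most two of these representations have $\lambda=0$. So the right hand side must vanish for every $\mu\ne0$. Since $\FF_p$ has at least two nonzero squares, this forces $\alpha=\delta=0$. Then~\eqref{eq:conic} says that $-3$ is not a square in $\FF_p$, that is, $p\equiv2\pmod3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Desarguesian planes are soft, and so are the Walker planes and their duals by Example~\ref{ex:Walker}.

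Conversely, let $\Pi$ be a non-Desarguesian soft plane of order $p^2$. By Lemma~\ref{lem:regular} it has a regular soft group $G$, and $Z$ is not central in $G$. Since $G=AZB$ and $Z$ is abelian, one of the groups $A$ and $B$ does not centralize $Z$. Passing to the dual plane interchanges $A$ and $B$, so we may assume that this group is $A$. Then $\beta\ne0$ in Lemma~\ref{lem:Lie}, and by Proposition~\ref{prop:constants} we have $\alpha=\delta=0$ and $p\equiv2\pmod3$. Replacing $a_2$, $b_1$ and $z_4$ by $\beta a_2$, $\beta^{-1}b_1$ and $\beta z_4$, we can arrange that $\beta=1$.

Thus $(\g,\fa,\fb,\fz)$ is unique up to isomorphism, and hence so is $(G,A,B,Z)$. By Corollary~\ref{cor:regular} there is, up to isomorphism and duality, at most one non-Desarguesian soft plane of order $p^2$. By Example~\ref{ex:Walker} it is the Walker plane.
\end{proof}

\begin{remark}
The Jacobi identity holds in~\eqref{eq:brackets} for all $\alpha$, $\beta$ and $\delta$, and it is the finiteness of the field that rules out $\alpha\beta\ne0$. Over the real numbers, condition~\eqref{eq:conic} holds for $\alpha=\beta=1$ and $\delta=0$. For four-dimensional compact planes with a nilpotent collineation group, see the work of Betten~\cite{Bet}. \ee
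\end{remark}

\begin{remark}\label{rem:small}
The soft planes of orders $4$ and $9$ are Desarguesian. There is only one plane of order $4$. By the computer classification in~\cite{LKT}, the non-Desarguesian planes of order $9$ are the Hall plane, its dual and the Hughes plane. Their collineation groups have order $2^8\cdot3^5\cdot5$ or $2^5\cdot3^4\cdot13$, and neither number is divisible by $9^3$. \ee
\end{remark}

\bigskip

\begin{thebibliography}{BGNT}

\bibitem[And]{And} J. Andr\'e, \emph{\"Uber Perspektivit\"aten in endlichen projektiven Ebenen}, Arch. Math. \textbf{6} (1954), 29--32.

\bibitem[Bet]{Bet} D. Betten, \emph{4-dimensional compact projective planes with a nilpotent collineation group}, Mitt. Math. Ges. Hamburg \textbf{12} (1991), 741--747.

\bibitem[BGNT]{BGNT} P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, \emph{Facets of nondegeneracy: central type factor groups, Heisenberg representations and Hadamard matrices}, preprint (2026).

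\bibitem[BJS]{BJS} A. Blokhuis, D. Jungnickel and B. Schmidt, \emph{Proof of the prime power conjecture for projective planes of order $n$ with abelian collineation groups of order $n^2$}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1473--1476.

\bibitem[Dem]{Dem} P. Dembowski, \emph{Finite geometries}, Springer, Berlin, 1968.

\bibitem[FT]{FT} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem[HP]{HP} D. R. Hughes and F. C. Piper, \emph{Projective planes}, Graduate Texts in Mathematics, vol.~6, Springer, New York, 1973.

\bibitem[JdR]{JdR} D. Jungnickel and M. J. de Resmini, \emph{Another case of the prime power conjecture for finite projective planes}, Adv. Geom. \textbf{2} (2002), 215--218.

\bibitem[Ka1]{Ka1} W. M. Kantor, \emph{On point-transitive affine planes}, Israel J. Math. \textbf{42} (1982), 227--234.

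\bibitem[Ka2]{Ka2} W. M. Kantor, \emph{Soft planes and groups} (2024), available at arXiv:2408.11923.

\bibitem[Khu]{Khu} E. I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, London Mathematical Society Lecture Note Series, vol.~246, Cambridge University Press, Cambridge, 1998.

\bibitem[LKT]{LKT} C. W. H. Lam, G. Kolesova and L. Thiel, \emph{A computer search for finite projective planes of order $9$}, Discrete Math. \textbf{92} (1991), 187--195.

\bibitem[MW]{MW} O. Manz and T. R. Wolf, \emph{Representations of solvable groups}, London Mathematical Society Lecture Note Series, vol.~185, Cambridge University Press, Cambridge, 1993.

\bibitem[OW]{OW} T. G. Ostrom and A. Wagner, \emph{On projective and affine planes with transitive collineation groups}, Math. Z. \textbf{71} (1959), 186--199.

\bibitem[Wag]{Wag} A. Wagner, \emph{On finite affine line transitive planes}, Math. Z. \textbf{87} (1965), 1--11.

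\bibitem[Wal]{Wal} M. Walker, \emph{A class of translation planes}, Geom. Dedicata \textbf{5} (1976), 135--146.

\end{thebibliography}

\end{document}
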